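# Law of motion and critical eigenvalues of discrete quantum droplets and bubbles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study fronts, droplets and bubbles of the quadratic-cubic discrete nonlinear Schrödinger equation at strong coupling. Formal exponential asymptotics has located the region in which these states are pinned. We prove a law of motion whose equilibria reproduce that region. It holds inside and outside the region, on exponentially long times, for all perturbations with energy comparable to the pinning barrier. Although the lattice is conservative, a front obeys a first-order equation, because it radiates sound. The edges of a droplet obey a delay equation or a pendulum equation, depending on its length. We also determine the critical eigenvalues. The growth rate of an unstable front is linear in the barrier, whereas that of a droplet crosses over from a square-root law to the linear law at an exponentially large length.

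## 1. Introduction

Quantum droplets are self-bound states of a Bose mixture in which quantum fluctuations compete with the mean-field interaction [2]. In a deep one-dimensional optical lattice they are described by a discrete nonlinear Schrödinger (NLS) equation with quadratic and cubic terms [3]. A long droplet is a plateau of liquid between two fronts, and a bubble is a gap in the liquid. The lattice pins the fronts when the chemical potential $\mu$ is near the Maxwell point $\mu_M$, which produces homoclinic snaking [4]. In a periodic potential, mobile and immobile droplets have been found to alternate as the particle number grows [5].

Adriano and Susanto [1] treated large coupling $C$ by formal exponential asymptotics, a method applied earlier to bistable lattices by King and Chapman [6]. They found that a front centred at $n_0$ is stationary when $\mu-\mu_M=\frac W2\sin2\pi n_0$, where $W\propto C^2e^{-3\pi^2\sqrt C}$. By counting eigenvalues they concluded that onsite fronts are unstable and intersite fronts stable; see also [7]. The size of the critical eigenvalue was left open in [1]. For discrete dark solitons, the corresponding eigenvalues were calculated formally in [8].

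For the continuum equation, orbital stability of the front was proved in [9]. Kevrekidis and Pelinovsky [10] studied this front in a small external potential and compared its motion with a viscous particle equation. Theirs is the closest precedent for the overdamped motion found below. For the dissipative Allen–Cahn lattice, Cicalese, Melillo and Solombrino [11] justified a law of motion when the interaction of the fronts is algebraically small, and hence dominates the lattice force.

In this work we prove that, in the absence of incoming sound, a front follows

$$
\frac{dn_0}{dt}=3\sqrt C\Big[\frac W2\sin2\pi n_0-(\mu-\mu_M)\Big],\qquad W=18\pi^2\Theta\,C^2e^{-3\pi^2\sqrt C},\tag{1}
$$

where $\Theta>0$ is defined in (5). The pinning condition of [1] is the stationary case of (1), with $4\pi\Theta$ in place of the numerically computed constant $|\Lambda_1|$. We also prove that the unstable eigenvalue of the onsite Maxwell front is

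$$
\lambda=(54\pi^3\Theta+o(1))\,C^{5/2}e^{-3\pi^2\sqrt C},\tag{2}
$$

and we obtain the corresponding results for bubbles and droplets. The two edges of a droplet do not act as independent fronts, because sound couples them over exponentially long distances.

The proof uses an approximate slow manifold [12] and modulation theory [13]. The damping mechanism is that of Lamb's oscillator attached to a string [14]. We compute the lattice force by Poisson summation and a Borel transform of the inner equation, taking the Borel approach and the use of positivity from [15, 16]. We do not claim the formula for $W$ as new. We derive it because we need a rigorous force at every position of the front.

Section 2 sets up the model. Section 3 proves the laws of motion (Theorems 1 and 2), Section 4 determines the eigenvalues (Theorem 3), and Section 5 concludes.

## 2. Mathematical model

The equation is

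$$
i\partial_t\phi=-\tfrac C2\Delta\phi-\mu\phi-|\phi|\phi+|\phi|^2\phi,\qquad n\in\mathbb Z,\qquad \mu_M=-\tfrac29 .
$$

Put $\phi=\frac23\psi$, $\tau=\frac29t$, $h=2/(3\sqrt C)$, $x=hn$ and $\nu=\frac92(\mu-\mu_M)$. Then

$$
i\psi_\tau=-\Delta_h\psi+(g(|\psi|)-\nu)\psi,\qquad g(r)=(1-r)(1-2r).\tag{3}
$$

Here $v_\pm=v(\cdot\pm h)$, $Dv=(v_+-v)/h$, $D^-v=(v-v_-)/h$ and $\Delta_h=D^-D$. We write $\langle v,w\rangle=h\sum vw$, $\|v\|^2=h\sum|v|^2$ and $\|v\|_1^2=\|v\|^2+\|Dv\|^2$, so that $\|v\|_\infty\lesssim\|v\|_1$.

Positive stationary states solve

$$
F(u):=-\Delta_hu+f(u)-\nu u=0,\qquad f(u)=ug(u).
$$

The vacuum is $u=0$. The liquid is $u=r_\nu=1+\nu+O(\nu^2)$, where $g(r_\nu)=\nu$. The continuum front is $Q(x)=1/(1+e^{-x})$.

Let $*$ denote convolution on the positive half-line, and let $b$ be the continuous solution of

$$
2\sin^2(\omega/2)\,b=b*b*b\quad(0\le\omega\le\pi),\qquad b=1+O(\omega^2).\tag{4}
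$$

The proof of Lemma 1 shows that $b$ exists and is unique and positive. Define

$$
\Theta=(b\mathbf 1_{[0,\pi]})^{*4}(2\pi),\qquad\delta=8\pi^2\Theta h^{-4}e^{-2\pi^2/h},\qquad A=h\delta,\qquad T=h/\delta.\tag{5}
$$

The number $\delta$ will be the half-width of the pinning region, $A$ the scale of the energy barrier, and $T$ the time scale on which a front moves one site. We also set

$$
\gamma=\nu/\delta,\qquad\Omega(\xi)=2(\sin2\pi\xi-\gamma),\qquad\eta=e^{-3\pi^2/(2h)}.
$$

Both $\delta/\eta$ and $\eta^2/\delta$ are exponentially small.

Throughout, $K>1$ is arbitrary but fixed, $|\gamma|\le K$, and $h\to0$. Constants and $o(1)$ terms may depend on $K$, but are uniform in the data.

## 3. Dynamics near the Maxwell Point

### 3.1. The Lattice Force

**Lemma 1.** *For small $h$ there is a smooth function $U$ on $\mathbb R$, with $U(x)+U(-x)=1$ and $U=0$ for $x\le-45/h$, that has the following properties.*

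1. *$|(U-Q)^{(p)}|\lesssim h^2(1+|x|)^{-3}$ for $p\le3$, and $U'\ge-h\eta$.*
2. *The residual $R=-\Delta_hU+f(U)$ satisfies $|R^{(p)}|\le h\eta$ for $p\le2$.*
3. *The force $\Pi(X)=h\sum_n(RU')(nh-X)$ satisfies*

$$
\Pi(h\xi)=\tfrac\delta2(\sin2\pi\xi+o(1)),\qquad\Pi'(h\xi)=\tfrac\pi T(\cos2\pi\xi+o(1)).
$$

*Proof. Step 1: a translation-invariant equation.* Choose a smooth, even, compactly supported $\beta\ge0$ with

$$
\omega^{-2}+\beta(\omega)=\frac1{4\sin^2(\omega/2)}\qquad\text{for }|\omega|\le7\pi/4.
$$

Let $B$ be the convolution that multiplies $e^{i\omega x/h}$ by $\beta(\omega)$. We first solve

$$
\big(U+h^2Bf(U)\big)''=f(U).\tag{6}
$$

Work in the strip $|\operatorname{Im}x|<\pi-Mh$, with $M\ge1$, and let $d(x)$ be the distance to $\{\pm i\pi\}$. Let $\mathcal X$ be the space of odd holomorphic functions, real on $\mathbb R$, with finite norm $\sup d^3|v|$. The kernel of $B$ is a Schwartz function on the scale $h$, and $d(x)\le d(x-y)(1+|y|/h)$ for real $y$. Hence $B$ is uniformly bounded on $\mathcal X$.

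On odd functions, a right inverse of $\partial^2-f'(Q)$ is

$$
Gv(x)=Q'(x)\int_0^xQ'(y)^{-2}\int_{-\infty}^yQ'(y')v(y')\,dy'\,dy,
$$

and $|Q'|\asymp e^{-|\operatorname{Re}x|}(1+d^{-2})$. Suppose $|v|\le(1+d^{-2})d^{-3}$. By oddness, the inner integral may be taken along the horizontal ray leading away from the imaginary axis. It is $O(d^{-6})$ for $d\le1$ and $O(e^{-|\operatorname{Re}y|}d^{-3})$ otherwise. Taking the outer integral along $\mathbb R$ and then vertically gives $|Gv|\lesssim d^{-3}$.

With $U=Q+v$ and $v_0=-h^2Bf(Q+v)$, equation (6) follows from

$$
v=v_0+G\big[f'(Q)v_0+f(Q+v)-f(Q)-f'(Q)v\big].
$$

Since $|f(Q)|\lesssim d^{-3}$, the right side is $O(h^2)$ in $\mathcal X$ at $v=0$, uniformly in $M$. On the ball of radius $c_1h^2$ we have $|v|\le c_1M^{-2}d^{-1}$, and $|Q|\lesssim1+d^{-1}$. For $M^2\ge c_1$ the Lipschitz constant is therefore $O(h^2+(1+c_1)M^{-2})$. Choosing $c_1$ and then $M$ large gives a contraction. Its fixed point satisfies

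$$
|U-Q|\lesssim h^2d^{-3},\qquad|f(U)|\lesssim d^{-3}.\tag{7}
$$

*Step 2: the inner limit.* By (7), the functions $hU(i\pi+hz)$ form a normal family in $\operatorname{Im}z<-M$, and every limit satisfies $\varphi=1/z+O(z^{-3})$. Laplace inversion gives

$$
\varphi(z)=i\int_0^\infty b(\omega)e^{-i\omega z}d\omega
$$

with $b$ continuous. Inverting along $\operatorname{Im}z=-1/\omega$ shows that $b=1+O(\omega^2)$. Dominated convergence in (6) gives

$$
b=2(\omega^{-2}+\beta)\,b^{*3},
$$

which is (4) on $[0,\pi]$.

The solution is unique. For two solutions, the equation bounds $\sup_{[0,\omega_1]}|b-\tilde b|/\omega^2$ by $\frac12+O(\omega_1^2)$ times itself. They thus agree near zero, and everywhere by Gronwall's inequality. Also $b>0$, since $b^{*3}$ would be positive at a first zero of $b$. In particular, the whole family converges and $\Theta>0$.

*Step 3: Poisson summation.* Put

$$
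\mathcal E=\tfrac14\big[(DU)^2+(D^-U)^2\big]+\tfrac12U^2(1-U)^2,\qquad V(X)=h\sum_n\mathcal E(nh-X).
$$

Then $\Pi=-V'$. Since $\mathcal E$ is even,

$$
V=V_0+2\sum_{m\ge1}V_m\cos(2\pi mX/h),\qquad V_m=\int\mathcal Ee^{2\pi imx/h}dx.
$$

By (7), $|\mathcal E|\lesssim d^{-4}$. Moving the contour to $\operatorname{Im}x=\pi-(M+1)h$ gives $|V_m|\lesssim h^{-3}e^{-2\pi m(\pi/h-M-1)}$. The terms with $m\ge2$ are thus negligible, also after two differentiations. On the same contour, dominated convergence and the convolution theorem give

$$
h^3e^{2\pi^2/h}V_1\longrightarrow\pi\Big[b^{*4}(2\pi)-\int_0^{2\pi}4\sin^2(\omega/2)\,b(\omega)b(2\pi-\omega)\,d\omega\Big].
$$

By symmetry and (4), the integral equals $4\int_0^\pi b^{*3}(\omega)b(2\pi-\omega)d\omega$. This is exactly the part of $b^{*4}(2\pi)$ in which one of the four arguments exceeds $\pi$. The bracket is therefore $\Theta$, which gives property 3.

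*Step 4: localization.* By (6), $R$ is obtained from $f(U)$ by the bounded multiplier $1-4\sin^2(\omega/2)(\omega^{-2}+\beta)$, which vanishes for $|\omega|\le7\pi/4$. By (7), the Fourier transform of $f(U)$ at $\omega/h$ is $O(h^{-2}e^{-(\pi/h-M)|\omega|})$. Hence $|R^{(p)}|\le\eta_0:=e^{-5\pi^2/(3h)}$ for $p\le3$.

Fix $x_0$ so that $g(U)\ge\frac12$ and $f'(U)\ge\frac12$ for $x\le-x_0$. Apply the discrete maximum principle there to $-\Delta_hU+g(U)U=R$, and then to its successive derivatives. This gives $|U^{(p)}|\lesssim e^{-|x|/2}+\eta_0$. It also gives $U'\ge-2\eta_0$, because $U'>0$ on any fixed bounded interval.

Finally, cut $U$ off smoothly and symmetrically to $0$ and $1$ in $40/h\le|x|\le45/h$. This changes $R^{(p)}$ by $O(h^{-2}\eta_0)$. The derivatives of $U$ in the discarded tails are $O(\min(\eta_0,|x|^{-3}))$, so $\Pi$ and $\Pi'$ change by $O(\eta_0^{5/3})=o(\delta)$. Together with (7) and Cauchy's estimates, this proves the lemma. ∎

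### 3.2. Modulation and Sound Equations

An *edge* has a position $X_j$ and an orientation $\sigma_j=\pm1$, with $\sigma_j=1$ when the liquid is on its right. Put

$$
U_j=U(\sigma_j(x-X_j)),\qquad\zeta_j=U'(\sigma_j(x-X_j)),\qquad\xi_j=\sigma_jX_j/h.
$$

We use three patterns.

| Pattern | Orientations | Profile $P$ | Liquid region $I$ |
|---|---|---|---|
| Front | $+$ | $r_\nu U_1$ | $[X_1,\infty)$ |
| Droplet | $+,-$ | $r_\nu(U_1+U_2-1)$ | $[X_1,X_2]$ |
| Bubble | $-,+$ | $r_\nu(U_1+U_2)$ | $\mathbb R\setminus(X_1,X_2)$ |

We always assume $\ell=X_2-X_1\ge300/h$. This means at least $675C$ sites and corresponds to the upper part of the snake. The constant is not optimized.

Near an edge, $F(P)/r_\nu=R+(g(r_\nu U)-g(U)-\nu)U$. The last term is a polynomial in $U$ that vanishes at $0$ and $1$. To first order in $\nu$ it is $\nu U(U-1)(4U+1)$, whose integral over $0\le U\le1$ is $-\nu/2$. Lemma 1 therefore gives

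$$
\|\partial_{X_j}^pF(P)\|\lesssim\eta\quad(p\le2),\qquad\text{in particular}\quad\|F'(P)\zeta_j\|\lesssim\eta,\tag{8}
$$

$$
\langle F(P),\zeta_j\rangle=\tfrac\delta4(\Omega(\xi_j)+o(1)),\qquad\sigma_j\partial_{X_j}\langle F(P),\zeta_j\rangle=\tfrac\pi T(\cos2\pi\xi_j+o(1)).\tag{9}
$$

Also $\langle P,\zeta_j\rangle=\frac12+o(1)$. Let $I'$ be the part of $I$ at distance at least $h^{-1/2}$ from the edges.

**Lemma 2.** *If $\|v\|_1=1$ and $\langle v,P\zeta_j\rangle=o(1)$ for each $j$, then*

$$
\langle F'(P)v,v\rangle\gtrsim1\qquad\text{and}\qquad\langle F'(P)v,v\rangle\ge\|v\mathbf 1_{I'}\|^2-o(1).
$$

*Proof.* We have $F'(P)=-\Delta_h+1-6\sum_jQ'(x-X_j)+o(1)$. Take any sequence $h\to0$. Along a subsequence, the linear interpolants of $v(X_j+\cdot)$ converge to functions $v_j$, weakly in $H^1$ and locally uniformly. Then

$$
\liminf\big(\langle F'(P)v,v\rangle-\|v\mathbf 1_{I'}\|^2\big)\ge\sum_j\int\big(v_j'^2+(1-6Q')v_j^2\big).
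$$

Each integral is nonnegative and vanishes only on multiples of the positive zero mode $Q'$. Orthogonality excludes nonzero multiples. If all the $v_j$ vanish, then $\langle F'(P)v,v\rangle\to1$. ∎

Write $\psi=re^{i\theta}$ and $k=\sqrt{rr_+}\,|De^{i\theta}|$, so that $|D\psi|^2=(Dr)^2+k^2$. We consider all initial data that satisfy

$$
\|r-P\|_1+\|k\|\le K\sqrt A\tag{10}
$$

for one of the three patterns. Equation (3) is then an ordinary differential equation in $\psi(0)+l^2$.

The edges of the solution are defined by

$$
\langle r^2-P^2,\zeta_j\rangle=0,\tag{11}
$$

and we put $w=r-P$. Since $\int QQ'^2>0$, the implicit function theorem solves (11) as long as $w$ is small. Initially it shifts the $X_j$ by $O(\sqrt A)=o(h)$. For the rest of this section, $I$, $\ell$ and $P_0=P|_{\tau=0}$ refer to the initial edges, and $d_j(\tau)=\xi_j(\tau)-\xi_j(0)$.

**Lemma 3.** *Fix $K'$. As long as every $|d_j|\le K'$, we have $\|w\|_1+\|k\|\lesssim\sqrt A$. Moreover, there are phases $\theta_j(\tau)$ such that*

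$$
\dot\theta_j=-\tfrac\delta2(\Omega(\xi_j)+o(1)),\qquad|\theta(x)-\theta_j|\lesssim\sqrt{A(1+|x-X_j|)}\tag{12}
$$

*on the component of $I$ adjacent to edge $j$.*

*Proof.* The conserved energy is

$$
E(\psi)=\tfrac h2\sum\big(|D\psi|^2+r^2(1-r)^2-\nu r^2\big),
$$

with the summand for $P_0$ subtracted. It expands as

$$
E(\psi)=E(P)+\langle F(P),w\rangle+\tfrac12\langle F'(P)w,w\rangle+\tfrac12\|k\|^2+O(\|w\|_1^3).
$$

By (9), $E(P)=O(A)$. By (11), $\langle w,P\zeta_j\rangle=O(\|w\|^2)$. Lemma 2, (8) and a continuity argument give the first claim. In particular, $r\ge\frac12-o(1)$ on $I$, and we can choose $\theta$ there continuous in time with $\|D\theta\|\lesssim\sqrt A$.

The current $J=\operatorname{Im}(\bar\psi D\psi)$ satisfies

$$
\partial_\tau r^2=-2D^-J,\qquad|J|\le\sqrt{rr_+}\,k.\tag{13}
$$

Differentiating (11) and summing by parts gives $|\dot X_j|\lesssim\sqrt A$.

Let $x_j$ be a site nearest to $X_j$. We claim that

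$$
|\psi(x)-r(x)e^{i\theta(x_j)}|\lesssim\sqrt{A(1+|x-X_j|)}\tag{14}
$$

in the adjacent liquid and for $|x-X_j|\le50/h$. If $r\ge r(x)/3$ between $x$ and $x_j$, the left side is at most $3h\sum k$, summed between these points, and the Cauchy–Schwarz inequality applies. Otherwise $x$ is on the vacuum side, and $r(y)<r(x)/3$ at some intermediate $y$. Lemma 1 gives $P(x)\le P(y)+O(\eta)$, so $r(x)\lesssim\|w\|_\infty+\eta$. This proves (14).

Put $Z_j=h\sum\psi\zeta_j$ and $\theta_j=\arg Z_j$. By (14), $|Z_j|=\frac12+o(1)$ and $\theta_j=\theta(x_j)+O(\sqrt A)$. This gives the second part of (12), and shows that $z=e^{-i\theta_j}\psi-r$ obeys the bound in (14).

Let $\alpha=\operatorname{Re}(e^{-i\theta_j}\psi)=P+w+\operatorname{Re}z$. Equation (3) gives

$$
|Z_j|\dot\theta_j=-\langle F(\alpha)+(g(r)-g(\alpha))\alpha,\zeta_j\rangle+\dot X_j\langle\operatorname{Im}z,\partial_{X_j}\zeta_j\rangle.
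$$

Here $|(g(r)-g(\alpha))\alpha|\lesssim r(r-\alpha)=\frac12|z|^2$. Expand $F(\alpha)$ about $P$. By (8), the linear term contributes $O(\eta\sqrt A/h)=o(A)$. All quadratic terms are $O(A)$, because $\zeta_j$ and its derivative are $O((1+|x-X_j|)^{-3})$. Thus

$$
|Z_j|\dot\theta_j=-\langle F(P),\zeta_j\rangle+O(A).
$$

Since $A=h\delta$, (9) completes the proof. ∎

The last step explains why no decay estimate for the radiation is needed. Radiation of energy $O(A)$ exerts a force $O(A)$, whereas a barrier of height $A$ and period $h$ exerts a force of order $A/h$.

Now consider a component of $I$. After reflecting and relabelling, its left end is edge 1. Define

$$
m(x,\tau)=\tfrac h2\sum_{y\le x}\big(r(y,\tau)^2-P_0(y)^2\big),
$$

where for a bubble the sum starts in the middle of the gap. Interpolate $\theta$ and $m$ linearly. Let $\tau_1=KT$; for a front we also allow any $\tau_1$ with $T\le\tau_1=o(T^2)$. Put $\rho=\sqrt{\tau_1}$. Then $\sqrt{A\rho}=o(h)$ and $\delta\rho=o(h)$.

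**Lemma 4.** *Under the condition of Lemma 3, $\theta-m$ changes by $o(h)$ along any segment $x+\tau=\mathrm{const}$, $0\le\tau\le\tau_1$, that stays in this component at distance at least $2\rho$ from its ends.*

*Proof.* At distance more than $50/h$ from the ends, $P=P_0=r_\nu$. There, (3) and (13) give the exact identities

$$
\theta_\tau=D^-\Big(\frac{Dw}r\Big)+\frac{(D^-w)^2}{rr_-}-\frac{k^2+k_-^2}{2r^2}-g'(r_\nu)w-2w^2,
$$

$$
m_\tau=-\frac{rr_+}h\sin(hD\theta),\qquad D^-m=r_\nu w+\tfrac12w^2.
$$

For a bubble, $m_\tau$ also contains the current in the middle of the gap. This is $O(\|w\|_\infty\|k\|_\infty)=O(Ah^{-1/2})$, and it contributes only $O(h^{3/2})$ over the time $KT$.

Since $r_\nu$ and $g'(r_\nu)$ are $1+O(\delta)$, we obtain

$$
(\theta-m)_\tau=D\theta-D^-m+D^-(Dw/r)+e_1+e_2,\qquad h\sum|e_1|\lesssim A,\quad\|e_2\|\lesssim\delta\sqrt A.
$$

Mollify $\theta-m$ with a smooth kernel supported in $[-\rho,\rho]$. This changes it by $O(\sqrt{A\rho})$. Applying $\partial_\tau-\partial_x$ to the mollified function gives

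$$
O\big(\sqrt A\rho^{-3/2}+A\rho^{-1}+\delta\sqrt A\rho^{-1/2}\big).
$$

The first term covers both $D^-(Dw/r)$ and the interpolation error, after one derivative is placed on the kernel. Over a time $\rho^2$, the total change is $O(\sqrt{A\rho}+A\rho+\delta\rho\sqrt{A\rho})=o(h)$. ∎

### 3.3. One-Front Dynamics

From now on, $\xi_j$ and $d_j$ are written as functions of the slow time $s=\tau/T$. The sound that reaches edge $j$ from the initial data is measured by

$$
S_j(s)=2\sum(\sigma_jD\theta-w)\big|_{\tau=0},
$$

where the sum runs over the sites of the adjacent liquid within distance $Ts$ of the edge. By (10),

$$
|S_j(s)-S_j(s')|\lesssim|s-s'|^{1/2}+o(1).\tag{15}
$$

We call the data *quiet* if $S_j=o(1)$ uniformly on the time interval considered. For example, this holds for every perturbation satisfying (10) that is supported within distance $o(T)$ of the edges.

**Theorem 1.** *Let the initial data satisfy (10) for a front.*

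*(a) Uniformly for $0\le s\le K$, we have $\xi_1=\bar\xi+o(1)$, where*

$$
\bar\xi(s)=\xi_1(0)+\int_0^s\Omega(\bar\xi)\,ds'+S_1(s).\tag{16}
$$

*(b) Suppose that the data are quiet, $|\gamma|\le1-1/K$, and $\xi_1(0)$ is at distance at least $1/K$ from the unstable zeros of $\Omega$. Then $\xi_1$ follows the solution of $\bar\xi'=\Omega(\bar\xi)$, $\bar\xi(0)=\xi_1(0)$, with error $o(1)$, uniformly on any interval $0\le\tau\le\tau_1=o(T^2)$.*

*Proof.* We work as long as $|d_1|\le K'$. Let $y_1=X_1(0)+2\rho$. Lemma 3 and $\langle P,\zeta_1\rangle=\frac12+o(1)$ give

$$
\theta(y_1,\tau)=\theta_1(\tau)+o(h),\qquad m(y_1,\tau)=-\tfrac h2d_1+o(h).\tag{17}
$$

By Lemma 4 and the formula for $D^-m$,

$$
(\theta-m)(y_1,\tau)=(\theta-m)(y_1+\tau,0)+o(h)=(\theta-m)(y_1,0)+\tfrac h2S_1(s)+o(h).
$$

Put $\Phi_j(s)=-2(\theta_j(Ts)-\theta_j(0))/h$. The last two displays and (12) yield

$$
d_1=\Phi_1+S_1+o(1),\qquad\Phi_1'=\Omega(\xi_1)+o(1).\tag{18}
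$$

Gronwall's inequality now gives (a). By (15), $|\bar\xi-\xi_1(0)|$ is bounded in terms of $K$. Taking $K'$ larger than this bound removes the restriction on $d_1$.

In case (b), (18) holds up to $\tau_1$. So $\tilde\xi=\xi_1(0)+\Phi_1$ satisfies $\tilde\xi=\xi_1+o(1)$ and $\tilde\xi'=\Omega(\tilde\xi)+o(1)$. In bounded slow time, $\tilde\xi$ and $\bar\xi$ enter any prescribed small interval about the same stable zero of $\Omega$. For small $h$, neither can leave it. ∎

For quiet data, (16) is equation (1) in the original variables. A front inside the pinning region thus relaxes to its stable position without oscillating, at leading order. Outside the region, integration of (1) over one cell gives a mean speed of $3\sqrt C\sqrt{(\mu-\mu_M)^2-W^2/4}$ sites per unit time.

### 3.4. Two-Front Dynamics

**Theorem 2.** *Let the initial data satisfy (10).*

*(a) Each edge of a bubble obeys Theorem 1(a).*

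*(b) For a droplet with $L=\ell/T\ge1/K$, we have $\xi_j=\bar\xi_j+o(1)$ uniformly for $0\le s\le K$. Here, with $j'$ the other edge and $\tilde s=\max(s-L,0)$,*

$$
\bar\xi_j(s)-\xi_j(0)-\int_0^s\Omega(\bar\xi_j)=S_j(s)-\Big[\bar\xi_{j'}(\tilde s)-\bar\xi_{j'}(0)+\int_0^{\tilde s}\Omega(\bar\xi_{j'})\Big].\tag{19}
$$

*(c) For a droplet with $\ell=o(T)$, the centre $n_c=(X_1+X_2)/(2h)$ follows the solution of*

$$
\frac{d^2n_c}{d\tau^2}=\frac4{\ell T}\cos\Big(\pi\big(\tfrac94\mathcal N+3\sqrt C\big)\Big)\sin2\pi n_c,\qquad\mathcal N=\sum_n|\phi(n)|^2,\tag{20}
$$

*with initial velocity $2(\theta_2(0)-\theta_1(0))/(h\ell)$. The error is $o(1)$, uniformly for $0\le\tau\le K\sqrt{\ell T}$.*

*Proof.* For (a), apply the proof of Theorem 1(a) to each half-line of liquid.

For (b), put $y_2=X_2(0)-2\rho$ and $L'=(y_2-y_1)/T=L-o(1)$. Conservation of mass makes $m(+\infty)$ constant. As in (17), we find

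$$
(\theta-m)(y_2,\tau)-(\theta-m)(y_2,0)=-\tfrac h2(\Phi_2+d_2)+o(h).
$$

Follow the characteristic of Lemma 4 backwards from $(y_1,\tau)$ until it meets $\tau=0$ or $x=y_2$. This gives

$$
(d_1-\Phi_1)(s)=S_1(s)-(d_2+\Phi_2)(\max(s-L',0))+o(1).
$$

Reflection gives the same relation with the edges exchanged. By (12), $\Phi_j=\int_0^s\Omega(\xi_j)+o(1)$.

System (19) is solved uniquely on successive intervals of length $L$, and its solution inherits the bound (15). That solution therefore also satisfies the system with delay $L'$, up to $o(1)$. Gronwall's inequality on the $O(K^2)$ successive intervals proves (b), with $K'$ chosen as before.

For (c), note that $\sqrt{A\ell}=o(h)$. Conservation of mass then gives $d_1+d_2=o(1)$. Let $\chi(x)$ be $x-hn_c(0)$, truncated to the range $[-\ell/2,\ell/2]$, and let $\mathcal M=\langle\chi,r^2\rangle$. The contribution of $w$ to $\mathcal M$ is $O(\ell\sqrt{A\ell})$, so

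$$
\mathcal M(\tau)-\mathcal M(0)=h\ell\,\big(n_c(\tau)-n_c(0)+o(1)\big).
$$

Since $\|(rr_+-1)\mathbf 1_I\|=O(1)$, (12) and (13) give

$$
\dot{\mathcal M}=2\langle D\chi,J\rangle=2(\theta_2-\theta_1)+O(\sqrt A).
$$

The last error integrates to $O(h\sqrt\ell)=o(h\ell)$. Finally, (12) gives

$$
\dot\theta_2-\dot\theta_1=\delta(\sin2\pi\xi_1-\sin2\pi\xi_2+o(1))=2\delta\big(\cos(\pi\ell/h)\sin2\pi n_c+o(1)\big).
$$

In the time $\tau/\sqrt{\ell T}$, these relations are the integral form of a pendulum equation, with error $o(1)$ and bounded initial velocity. Gronwall's inequality again applies.

It remains to express $\ell$ through $\mathcal N$. We have $\int(Q^2-\mathbf 1_{x>0})=-1$. Replacing $U$ by $Q$, and the sum by an integral, costs $O(h^2)$. Since $\delta\ell=o(h)$, it follows that $h\sum r^2=\ell-2+o(h)$. Hence $\ell/h=\frac94\mathcal N+3\sqrt C+o(1)$. ∎

Equation (19) describes an echo: sound emitted by one edge pushes the other after the delay $L$. In (20), the leading barrier vanishes when $\frac94\mathcal N+3\sqrt C\in\mathbb Z+\frac12$. This is a lattice counterpart of the alternating mobility reported in [5].

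## 4. Linear Stability

Assume now that $|\gamma|\le1-1/K$, and put

$$
\kappa=\frac{4\pi}T\sqrt{1-\gamma^2}.
$$

For a zero $\xi_j^0$ of $\Omega$, let $\kappa_j=\Omega'(\xi_j^0)/T=\pm\kappa$. We call the edge *onsite* if $\kappa_j>0$ and *intersite* if $\kappa_j<0$. At $\gamma=0$ these cases are $\xi_j^0\in\mathbb Z$ and $\xi_j^0\in\mathbb Z+\frac12$.

The linearization of (3) about a positive stationary state $u$, on $l^2\times l^2$, is

$$
\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad L_+=F'(u),\qquad L_-=-\Delta_h+g(u)-\nu.\tag{21}
$$

**Lemma 5.** *For each pattern and each choice of zeros $\xi_j^0$, there is a positive stationary state $u=P+w$ with $\|w\|_1\lesssim\eta$ and $\xi_j=\xi_j^0+o(1)$. Every positive stationary state with $\|u-P\|_1=o(1)$ has this form, after adjusting the edges.*

*Put $\hat\zeta_j=\sigma_j\zeta_j/\langle u,\zeta_j\rangle$. For $p=\sum_ja_j\hat\zeta_j+v$,*

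$$
\langle L_+p,p\rangle=\langle F'(P)v,v\rangle-\sum_j\kappa_ja_j^2+o\big(\|v\|^2+\kappa|a|^2\big).\tag{22}
$$

*Proof.* By Lemma 2, (8) and the contraction principle, we can solve $F(P+w)=\sum_jc_jP\zeta_j$ with $w\perp P\zeta_j$ and $\|w\|_1\lesssim\eta$, continuously in the edges. Testing with $\zeta_j$ and using $\eta^2=o(\delta)$ gives

$$
c_j\langle P\zeta_j,\zeta_j\rangle=\tfrac\delta4(\Omega(\xi_j)+o(1)).
$$

The Poincaré–Miranda theorem gives edges $\xi_j=\xi_j^0+o(1)$ at which every $c_j$ vanishes. The equation $\Delta_hu=(g(u)-\nu)u$ excludes a negative minimum, and then a zero. So $u>0$.

Conversely, given a stationary state near a pattern, fix its edges by (11). Testing $F(u)=0$ with $w$ gives $\|w\|_1\lesssim\eta$. Testing with $\zeta_j$ then gives $\Omega(\xi_j)=o(1)$.

To prove (22), write $P_j=\partial_{X_j}P=-\sigma_jr_\nu\zeta_j$ and $P_{jj}=\partial_{X_j}^2P$. By (8) and $F(u)=0$,

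$$
F'(P)P_{jj}+f''(P)P_j^2=O(\eta),\qquad F'(P)w=-F(P)+O(\eta^2).
$$

Consequently,

$$
\langle L_+P_j,P_j\rangle=\langle F'(P)P_j,P_j\rangle+\langle w,f''(P)P_j^2\rangle+O(\eta^2)=\partial_{X_j}\langle F(P),P_j\rangle+O(\eta^2).
$$

By (9), $\langle L_+\hat\zeta_j,\hat\zeta_j\rangle=-\kappa_j+o(\kappa)$. The supports of $\zeta_1$ and $\zeta_2$ are separated, and the remaining terms are $O(\eta|a|\|v\|+\eta\|v\|^2)$. Since $\eta^2=o(\kappa)$, this proves (22). ∎

**Theorem 3.** *Let $u$ be a state from Lemma 5. The spectrum of (21) in the open right half-plane consists of real eigenvalues. Counted with multiplicity, they are as follows.*

*(a) A front or bubble has exactly one for each onsite edge, and each equals $\kappa(1+o(1))$.*

*(b) A droplet with two onsite edges has an eigenvalue $\lambda_1$ with*

$$
\lambda_1\tanh(\lambda_1\ell/2)=\kappa(1+o(1)),
$$

*uniformly in $\ell\ge300/h$. It is the only one if $\kappa\ell\le2-1/K$. If $\kappa\ell\ge2+1/K$, there is exactly one more, and*

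$$
\lambda_2\coth(\lambda_2\ell/2)=\kappa(1+o(1)).
$$

*(c) A ladder droplet, which has one edge of each type, has exactly one if $\kappa\ell\ge1/K$. It equals $\kappa(1+o(1))$.*

*(d) If all edges are intersite, there is none. Moreover, $u$ is then Lyapunov stable for all time with respect to $\||\psi|-u\|+\|k\|$.*

*Proof. Step 1: a self-adjoint problem.* Since $L_-u=0$ and $u>0$, we can factor

$$
L_-=\Gamma^*\Gamma,\qquad\Gamma v=\sqrt{uu_+}\,D(v/u).
$$

The stationary equation bounds $u_\pm/u$, so $\Gamma$ is bounded. The square of (21) is $-\operatorname{diag}(L_-L_+,L_+L_-)$, and exchanging two factors preserves the nonzero spectrum. Thus $\lambda\ne0$ is in the spectrum of (21) exactly when $-\lambda^2$ is in that of the self-adjoint operator $H=\Gamma L_+\Gamma^*$. Explicitly,

$$
\langle Hq,q\rangle=\langle L_+p,p\rangle,\qquad m=-\sqrt{uu_+}\,q,\qquad up=D^-m.\tag{23}
$$

By (22) and Lemma 2, the number of negative eigenvalues of $H$ is at most the number of onsite edges.

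If there is no onsite edge, $L_+$ is positive definite. For fixed $h$, the conserved quantity $E(\psi)-E(u)$ is then locally comparable to $\||\psi|-u\|^2+\|k\|^2$. This proves (d).

For the other cases, we compare $H$ with the Robin form

$$
\mathcal R(Y)=\int_IY'^2-\sum_j\kappa_jY(X_j)^2
$$

in $L^2(I)$. We use one elementary fact. If $a_j=Y(X_j)$ and $\int Y'^2\lesssim\kappa|a|^2$, then $|Y|\gtrsim|a|$ on a length $\gtrsim\min(|I|,T)$. Therefore

$$
|a|^2\lesssim h\|Y\|^2.\tag{24}
$$

*Step 2: lower bounds on the growth rates.* Suppose $\mathcal R(Y)<0$. Transplant $Y$ to $I'$, by an affine map on an interval or a translation on a half-line. Extend it by constants and mollify with radius $h^{-1/2}/2$. The result $\tilde Y$ depends linearly on $Y$ and equals $a_j$ within $h^{-1/2}/2$ of $X_j$. Using (24), we have

$$
\|\tilde Y\|=(1+o(1))\|Y\|,\qquad\|\tilde Y'\|\le(1+o(1))\|Y'\|,\qquad\|\tilde Y''\|=o(\|Y'\|).
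$$

Put $v=D^-\tilde Y/u$ on $I$, $v=0$ elsewhere, and $p=\sum_ja_j\hat\zeta_j+v$. On the support of $v$, both $u$ and $f'(P)-\nu$ are $1+o(1)$, and $Du=o(1)$. So (22) gives

$$
\langle L_+p,p\rangle\le\mathcal R(Y)+o(\kappa|a|^2).\tag{25}
$$

Since $\langle u,\hat\zeta_j\rangle=\sigma_j$, the equation $D^-m=up$ has a solution that vanishes in the vacuum beyond the supports of the $\zeta_j$. On $I$, it differs from $\tilde Y$ by $O(|a|)$ in norm.

To estimate $q$ outside $I$, we use monotonicity of the tails. Where $u\le1/10$, we have $\frac12u\le\Delta_hu\le2u$. Hence $u$ is convex there, and monotone on a vacuum half-line. In the gap of a bubble, $u$ grows away from its minimum at exponential rates between $\frac12$ and $2$. The minimum is thus at distance at least $\ell/5-O(1)>50/h$ from each edge, which is outside the supports of the $\zeta_j$.

It follows that $|m|\lesssim|a|\sqrt{uu_+}\,(1+|x-X_j|)^{-2}$ on the vacuum side of edge $j$. The sequence $q$ defined by (23) therefore satisfies $\|q\|=(1+o(1))\|Y\|$.

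By (25) and the min–max principle, each growth rate is at least $1-o(1)$ times the corresponding Robin rate with parameters $\kappa_j-o(\kappa)$. On a half-line, the Robin problem has the single negative eigenvalue $-\kappa_j^2$ when $\kappa_j>0$. For a bubble, the count in Step 1 then shows that all negative eigenvalues of $H$ are at most $-\kappa^2/2$.

*Step 3: upper bounds.* Let $q\ne0$ lie in the negative spectral subspace of $H$. Decompose the sequence $p$ in (23) as $\sum_ja_j\hat\zeta_j+v$, with $v\perp P\zeta_j$. Lemma 2 and (22) give $\|v\|_1^2\lesssim\kappa|a|^2$.

On the liquid adjacent to edge $j$, define

$$
t_j(x)=h\sum_{y>x}u\hat\zeta_j\quad(\sigma_j=1),\qquad t_j(x)=-h\sum_{y\le x}u\hat\zeta_j\quad(\sigma_j=-1).
$$

Put $Y=m+\sum_ja_jt_j$ on $I$. Then $D^-Y=uv$ and $\|Y-m\|\lesssim|a|$ on $I$.

Summing $D^-m=up$ from the vacuum shows that, at the $j$th endpoint of $I'$,

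$$
Y=a_j+m_*+O(h^{-1/4}\|v\|).
$$

Here $m_*=0$ for a front or droplet. For a bubble, $m_*$ is the value of $m$ in the middle of the gap, where $u=O(\eta)$. In that case Step 2 and (22) give $\kappa^2\|q\|^2\lesssim\kappa|a|^2$, so $|m_*|\lesssim\eta h^{-1/2}\|q\|=o(|a|)$.

In all cases, the endpoint values are $a_j+o(|a|)$. Interpolate $Y$ linearly on $I'$ and transplant it to $I$. The second inequality of Lemma 2, together with (22), (24) and $u\le1+o(1)$, gives

$$
\mathcal R(Y)\le\langle Hq,q\rangle+o(\kappa|a|^2),\qquad\|Y\|\le(1+o(1))\|q\|.
$$

The linear map $q\mapsto Y$ is injective, because $a\ne0$. By min–max, each growth rate is at most $1+o(1)$ times the corresponding Robin rate with parameters $\kappa_j+o(\kappa)$.

*Step 4: the Robin problem.* The half-line eigenvalue gives (a).

On an interval with $\kappa_1=\kappa_2=\kappa$, the eigenfunctions with eigenvalue $-\lambda^2$ are $\cosh\lambda x$ and $\sinh\lambda x$, centred at the midpoint. They require $\lambda\tanh(\lambda\ell/2)=\kappa$ and $\lambda\coth(\lambda\ell/2)=\kappa$, respectively. The second equation has a positive root exactly when $\kappa\ell>2$. Multiplying $\lambda$ by $1+o(1)$ multiplies both left sides by $1+o(1)$, uniformly in $\ell$. This proves (b).

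If $\kappa_1=-\kappa_2$, then $e^{-\kappa_1x}$ is a positive eigenfunction with eigenvalue $-\kappa^2$. For $\kappa\ell\ge1/K$ we have the trace inequality $Y(X_j)^2\lesssim\kappa\|Y\|^2+\kappa^{-1}\|Y'\|^2$. Changing the parameters by $o(\kappa)$ therefore changes this eigenvalue by $o(\kappa^2)$. With the count in Step 1, this proves (c). ∎

In the original time, eigenvalues are multiplied by $2/9$, and part (a) at $\gamma=0$ becomes (2).

When $\ell=o(T)$, part (b) gives $\lambda_1\sim\sqrt{2\kappa/\ell}$. A droplet of algebraic length with two onsite edges therefore has only one unstable eigenvalue, and it is exponentially larger than that of a single front. The picture of two nearly equal critical eigenvalues, used in [1], becomes valid for these droplets only when $\ell\gg T$. Part (d) gives nonlinearly stable bubbles at arbitrarily strong coupling, whereas stationary bubbles of continuum NLS equations are unstable [17].

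## 5. Conclusion

The pinning condition for the quadratic-cubic lattice is the equilibrium equation of a law of motion, which we have proved for the full nonlinear dynamics. The lattice force determines how the phase changes at each edge, and sound carries that change through the liquid. This produces overdamped fronts and bubbles, echoes in long droplets, and pendulum motion of shorter ones. The same mechanism reduces the critical eigenvalues to those of a Robin Laplacian on the liquid region.

The results are of leading order, with no rate for the $o(1)$ terms. They do not cover edges closer than $300/h$, the eigenvalues near the folds $|\gamma|=1$, or the eigenvalue of ladder droplets with $\ell=o(T)$. No numerical computation is used.
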